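\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The logarithmic term in the heat kernel gradient estimate]
{The logarithmic term in the gradient estimate for the heat kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be the heat kernel of a complete $n$-manifold with $Rc\geq0$. We show that
$t|\nabla\log H|^2$ exceeds its Euclidean value $d^2/4t$ by at most
$\frac{n-1}{2}\log(1+d^2/t)+C(n)$, and that the coefficient improves to
$\frac{n-1}{4}$ when balls of radius $\sqrt t$ are not collapsed. The coefficient
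$\frac{n-1}{4}$ is optimal in every dimension, so the logarithm cannot be removed.
In high dimensions the volume hypothesis cannot be removed either. For $Rc\geq-Kg$
we prove that $|\nabla\log H|\leq d/2t+C(n)(t^{-1/2}+\sqrt K)$ for all $t>0$.
\end{abstract}
\maketitle

\section{Introduction}
Let $(\M^n,g)$ be a complete connected Riemannian manifold, $n\geq2$. The following
estimate is due to Hamilton \cite{Ham} when $\M$ is closed and to Kotschwar
\cite{Kot} in general.

\begin{theorem*}[Hamilton, Kotschwar]
If $Rc\geq-Kg$, $K\geq0$, and $0<u\leq M$ solves the heat equation on
$\M\times[0,T]$, then
\begin{equation}\label{eq:ham}
t|\nabla\log u|^2\leq(1+2Kt)\log(M/u).
\end{equation}
\end{theorem*}

Write $H=H(x,y,t)$ for the heat kernel, $d=d(x,y)$, and $V(z,r)$ for the volume of
a ball. Gradients of $H$ are taken in $x$. The main theorem of \cite{Kot} states
that, when $Rc\geq0$,
\[
t|\nabla\log H|^2\leq\frac{2d^2}{(4-\delta)t}+C(n,\delta).
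\]
On $\R^n$ the left side equals $d^2/4t$. X.~Xu \cite{Xu} reached this leading
term. His estimate, the best we know of for large $d^2/t$, amounts to
\begin{equation}\label{eq:c}
t|\nabla\log H|^2\leq\frac{d^2}{4t}+c\log\Big(1+\frac{d^2}{t}\Big)+C
\end{equation}
with $c=n$ and $C=C(n)$. It is natural to ask whether the logarithm is needed and,
if it is, what its coefficient should be.

\begin{theorem}\label{th:main}
Suppose $Rc\geq0$. There is a constant $C=C(n)$ such that, for all $x,y\in\M$ and
$t>0$,
\begin{equation}\label{eq:main1}
t|\nabla\log H|^2\leq\frac{d^2}{4t}+\frac{n-1}{2}\log\Big(1+\frac{d^2}{t}\Big)+C.
\end{equation}
If $\nu(t):=t^{-n/2}\inf_zV(z,\sqrt t)$ is positive, then also
\begin{equation}\label{eq:main2}
t|\nabla\log H|^2\leq\frac{d^2}{4t}+\frac{n-1}{4}\log\Big(1+\frac{d^2}{t}\Big)
+\frac12\log\frac1{\nu(t)}+C.
\end{equation}
\end{theorem}

For instance, \eqref{eq:c} holds with $c=(n-1)/4$ for all $t$ on a manifold of
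Euclidean volume growth, with $C$ depending only on $n$ and the asymptotic volume
ratio. The next theorem shows that neither the coefficient nor the presence of the
volume term in \eqref{eq:main2} is an artifact of the proof.

\begin{theorem}\label{th:sharp}
\emph{(a)} Let $n\geq2$ and $0\leq c<(n-1)/4$. There is $\nu_0>0$ such that no
constant $C$ makes \eqref{eq:c} hold at $t=1$ for all complete metrics on $\R^n$
with non-negative sectional curvature and $\nu(1)\geq\nu_0$.

\emph{(b)} There is an absolute constant $A$ such that, if $0\leq c<3n/8-A$, no
constant $C$ makes \eqref{eq:c} hold on all closed $n$-manifolds of non-negative
sectional curvature.
\end{theorem}

Thus the bound $t|\nabla\log H|^2\leq d^2/4t+C(n)$ is false in every dimension
$n\geq2$, and under a lower volume bound the optimal coefficient is exactly
$(n-1)/4$. Without such a bound it lies between $\max\{(n-1)/4,\,3n/8-A\}$ and
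$(n-1)/2$. We have not determined its value in that case.

When $K>0$, the factor $1+2Kt$ in \eqref{eq:ham} spoils the leading term at large
times. This can be avoided.

\begin{theorem}\label{th:K}
Suppose $Rc\geq-Kg$, $K\geq0$. For all $x,y\in\M$ and $t>0$,
\[
|\nabla\log H|\leq\frac{d}{2t}+C(n)\Big(\frac1{\sqrt t}+\sqrt K\Big).
\]
\end{theorem}

On hyperbolic $3$-space $|\nabla\log H|=d/2t+\coth d-1/d$, so the term $\sqrt K$
is necessary. The case $K=0$ follows from \cite{Xu}. For $K>0$, Theorem~\ref{th:K}
should be compared with the estimates of Souplet and Zhang \cite{SZ} and of Huang
and Zhang \cite{HZ}, which do not give the Euclidean leading term. The recent heat
kernel estimate of Chabi and Souplet \cite{CS} improves on \cite{Kot} in a
different range, within distance $\sqrt t$ of a maximum point of $H$.

In Section~\ref{sec:ent} we bound the heat kernel in terms of its own gradient by
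following the entropy of the Brownian bridge. The identities for energy and Fisher
information used there are familiar from the theory of entropic interpolation
\cite{Con,CCG}. Section~\ref{sec:proof} proves Theorems~\ref{th:main} and
\ref{th:K}; the device of restarting the heat flow at a time of order $t^2/d^2$ is
taken from \cite{Xu}. Section~\ref{sec:ex} proves Theorem~\ref{th:sharp}. In both
examples most of the heat travels along geodesics slightly longer than the
shortest one.

\section{An Entropy-Type Estimate}\label{sec:ent}
In this section $Rc\geq0$. Unless stated otherwise, $C$ denotes a constant
depending only on $n$. We use the inequality $-\Delta\log u\leq n/2t$ of Li and Yau
\cite{LY} for positive solutions, their Gaussian bounds
\[
C^{-1}e^{-d^2/3t}\leq V(y,\sqrt t)\,H\leq Ce^{-d^2/5t},
\]
and the comparison theorem of Cheeger and Yau \cite{CY},
\begin{equation}\label{eq:cy}
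H\geq(4\pi t)^{-n/2}e^{-d^2/4t}.
\end{equation}
Put $M_\ep=\sup_zH(z,y,\ep)$. The Gaussian bounds give $M_\ep\leq CH(y,y,\ep)$, so
the Harnack inequality of \cite{LY} yields
\begin{equation}\label{eq:harnack}
\log\frac{M_\ep}{H(x,y,t)}\leq\frac{d^2}{4(t-\ep)}+\frac n2\log\frac t\ep+C,
\qquad0<\ep<t.
\end{equation}
We also use Bakry's inequality $|\nabla P_sf|\leq P_s|\nabla f|$ for the heat
semigroup \cite{BGL1}. Finally, if $\nu(t)>0$, the logarithmic Sobolev inequality of
\cite[Theorem 2.2.3]{Dav} and the Gaussian upper bound give
\begin{equation}\label{eq:lsi}
\int\rho\log\rho\leq t\int\frac{|\nabla\rho|^2}{\rho}
+\log\frac{C}{\nu(t)t^{n/2}}
\end{equation}
for probability densities $\rho$ of finite Fisher information.

For a positive solution $u(z,s)\leq M$ we write
\[
Z=\log(M/u),\qquad\sigma=|\nabla Z|^2,\qquad
\cL=\partial_s-\Delta-2\nabla\log u\cdot\nabla.
\]
Then $(\partial_s-\Delta)(uG)=u\cL G$ for any $G$, and $\cL Z=\sigma$.

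\begin{proposition}\label{pr:ent}
Let $p=|\nabla\log H|(x,y,t)$, and suppose $tp^2\geq2$ and $\nu(t)>0$. Then
\[
2\log H(x,y,t)+2tp^2\leq\log M_{1/p^2}+\log\frac1{\nu(t)t^{n/2}}
-\frac12\log(tp^2)+C.
\]
\end{proposition}

Rescale so that $p=1$, and put $T=t-1\geq1$, $H_0=H(x,y,t)$ and $M=M_1$. For
$0\leq s<T$ let
\[
u(z,s)=H(z,y,s+1),\qquad v(z,s)=H(x,z,T-s),\qquad\rho=uv/H_0.
\]
Each $\rho(\cdot,s)$ is a probability density, and we write
$\av G=\av G_s=\int G\rho$. As $s\to T$ these densities converge to $\delta_x$.
Integration by parts gives
\begin{equation}\label{eq:ddt}
\frac d{ds}\av G=\av{\cL G}=\av{\partial_sG+\Delta G+2\nabla\log v\cdot\nabla G}.
\end{equation}
Here and below, integrations by parts are justified with Lipschitz cut-off
functions. Indeed, $\rho$ has Gaussian decay; $\log u$, $\log v$ and their
gradients grow polynomially, by \eqref{eq:cy} and Kotschwar's estimate; and
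$\Delta\log u$ and $\Delta\log v$ are $\rho$-integrable, because
$u,v,\Delta u,\Delta v\in L^2$.

Define
\[
\alpha=\av\sigma,\quad\beta=\av{|\nabla\log v|^2},\quad
I=\av{|\nabla\log\rho|^2},\quad e=\partial_t\log H(x,y,t).
\]
For every $s$ we have $e=H_0^{-1}\int v\Delta u=-\av{\nabla\log u\cdot\nabla\log v}$.
Hence $I=\alpha+\beta-2e$, and the Li--Yau inequality gives
\begin{equation}\label{eq:ab}
\alpha-e=\av{\Delta Z}\leq\frac n{2(s+1)},\qquad\beta-e\leq\frac n{2(T-s)},
\qquad e\geq1-\frac n{2t}.
\end{equation}
Bakry's inequality reads $\av{\sqrt\sigma}\geq p=1$, so
\begin{equation}\label{eq:bakry}
0\leq\av{(\sqrt\sigma-1)^2}\leq\alpha-1.
\end{equation}
By \eqref{eq:ddt}, $\av Z'=\alpha$ and $\av{\log v}'=\beta$. Set
\[
S=\av Z_0+\big(T(e-1)+n/2\big).
\]
Both summands are non-negative, so $\av Z_0+s(e-1)\leq S$ for $0\leq s\leq T$.

The next lemma measures the spreading of the bridge in its direction of travel. It
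is the reason that $n-1$, and not $n$, appears in \eqref{eq:main2}.

\begin{lemma}\label{lm:fisher}
We have $\displaystyle S+\int_0^{T/2}I\,ds\geq\frac12\log t-C$.
\end{lemma}

\begin{proof}
Let $1\leq s<T$ and $w=S+n\log(2+s)$. By \eqref{eq:ham}, $\Theta:=Z/s-\sigma\geq0$.
By \eqref{eq:ab},
\begin{equation}\label{eq:Z}
\av Z_s-s=\av Z_0+\int_0^s(\alpha-1)\leq w,\qquad s(\alpha-1)\leq w.
\end{equation}
Together with \eqref{eq:bakry} and the pointwise bound $\Delta Z\leq n/2s$, this
gives
\begin{equation}\label{eq:err}
\av\Theta\leq\frac ws,\qquad
\av{|\Delta Z|}\leq\frac ns+e-\alpha\leq\frac ws,\qquad
\av{|\sigma-1|}\leq\frac{3w}{\sqrt s}.
\end{equation}
The function $\zeta=(Z-s)/\sqrt{2s}$ satisfies
\[
s\cL\zeta=\zeta/2-\sqrt{s/2}\,\Theta,\qquad s|\nabla\zeta|^2=\sigma/2.
\]
Put $q=|\zeta|s^{-1/6}$ and $\phi=\zeta/(1+q)$, and let $G=\int_0^\zeta\phi\,d\zeta$,
the integral being taken at fixed $s$. Then $|\phi|\leq s^{1/6}$ and
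$\phi_\zeta=(1+q)^{-2}$. Also $0\leq G\leq s^{1/6}|\zeta|$, and $G$ is non-decreasing
in $s$ at fixed $\zeta$. Therefore \eqref{eq:ddt} and \eqref{eq:err} imply
\begin{equation}\label{eq:G}
s\av G'\geq\tfrac12\av{\zeta\phi-\phi_\zeta}-Cws^{-1/6}.
\end{equation}
For a vector field $F$, expanding $\av{|\nabla\log\rho+F|^2}\geq0$ gives
$I\geq\av{2\dv F-|F|^2}$. With $F=\phi\nabla\zeta$ we obtain
\[
sI\geq\av{\sigma\phi_\zeta-\tfrac12\sigma\phi^2+\sqrt{2s}\,\phi\Delta Z}
\geq\av{\phi_\zeta-\tfrac12\phi^2}-Cws^{-1/6}.
\]
Now
\[
\phi_\zeta+\phi(\zeta-\phi)-1=\frac{q(\zeta^2-2-q)}{(1+q)^2}\geq-4s^{-1/6},
\]
since the fraction is non-negative when $|\zeta|\geq2$ and is always at least $-2q$.
Adding \eqref{eq:G} to the bound for $sI$, and also using \eqref{eq:G} alone, we find
\[
I+\av G'\geq\frac1{2s}-Cws^{-7/6},\qquad\av G'\geq-\frac1{2s}-Cws^{-7/6}.
\]
Suppose $1\leq s_0\leq T/2$. Integrate the first inequality over $[s_0,T/2]$ and the
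second over $[T/2,T)$. By \eqref{eq:ham} and \eqref{eq:Z},
$0\leq Z(x,T)-T\leq w(T)$, so $\lim_{s\to T}\av G\leq w(T)T^{-1/3}$. Hence
\[
\int_{s_0}^{T/2}I\,ds\geq\frac12\log\frac T{s_0}-Cs_0^{-1/6}S-C.
\]
Fix $s_0=s_0(n)$ so that the coefficient of $S$ is at most $1$. This proves the lemma
when $T\geq2s_0$, and otherwise it is trivial.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:ent}]
Jensen's inequality gives $\av{\log(H_0/v)}_0\leq\log\int u=0$. Thus
\[
\av{\log\rho}_{T/2}\geq\log M-\av Z_0+\int_0^{T/2}(\beta-\alpha)\,ds.
\]
Here $\beta-\alpha=I+2e-2\alpha$. Since $\alpha\geq1$ and $Z(x,T)=\log(M/H_0)$,
\[
\int_0^{T/2}\alpha\,ds\leq\log(M/H_0)-\av Z_0-T/2.
\]
It follows that
\[
\av{\log\rho}_{T/2}\geq2\log H_0+2T-\log M-\frac n2+S+\int_0^{T/2}I\,ds.
\]
By \eqref{eq:ab}, $I(T/2)\leq2n/T\leq4n/t$. Now apply \eqref{eq:lsi} on the left and
Lemma~\ref{lm:fisher} on the right.
\end{proof}

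\section{Proof of Main Theorems}\label{sec:proof}
For \eqref{eq:main1} we replace Hamilton's inequality by its isoperimetric
refinement. Let $\Phi$ be the standard normal distribution function.

\begin{theorem*}[Bakry--Ledoux \cite{BL}; see also \cite{BGL2}]
If $\M$ is complete, $Rc\geq0$ and $0<f\leq1$ is not identically $1$, then
$|\nabla\Phi^{-1}(P_sf)|\leq(2s)^{-1/2}$.
\end{theorem*}

\begin{proof}[Proof of Theorem \ref{th:main}]
Write $p=|\nabla\log H|(x,y,t)$ and $D^2=d^2/t$, and take $\ep=t/(2+D^2)$. Put
$H(x,y,t)/M_\ep=e^{-Z}=\Phi(-a)$. The theorem above gives
\[
(t-\ep)p^2\leq\tfrac12\big(\Phi'(a)/\Phi(-a)\big)^2.
\]
For $a\geq1$ we have $a\leq\Phi'(a)/\Phi(-a)\leq a+1/a$, so
$Z=a^2/2+\log a+O(1)$. For $a\leq1$ the ratio $\Phi'(a)/\Phi(-a)$ is bounded. In
either case
\[
(t-\ep)p^2\leq Z-\tfrac12\log(1+Z)+C.
\]
The right side increases with $Z$, and \eqref{eq:harnack} gives
$Z\leq D^2/4+\frac n2\log(2+D^2)+C$. Consequently
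\[
(t-\ep)p^2\leq\frac{D^2}4+\frac{n-1}2\log(2+D^2)+C.
\]
Multiplying by $t/(t-\ep)=1+(1+D^2)^{-1}$ proves \eqref{eq:main1}.

For \eqref{eq:main2} we may assume $tp^2\geq\max\{2,D^2/4\}$. With $\ep=p^{-2}$,
\eqref{eq:harnack} then gives
\[
\log M_\ep\leq\log H+\frac{D^2}4+\frac n2\log(tp^2)+C.
\]
Insert this in Proposition~\ref{pr:ent} and use \eqref{eq:cy}. The result is
\[
2tp^2\leq\frac{D^2}2+\frac{n-1}2\log(tp^2)+\log\frac1{\nu(t)}+C.
\]
Since $tp^2\leq C(1+D^2)$ by \eqref{eq:main1}, this proves \eqref{eq:main2}.
\end{proof}

Now suppose $Rc\geq-Kg$ with $K>0$, and let $0<\lambda\leq1$. In this setting
\cite{LY} gives
\begin{equation}\label{eq:lyK}
|\nabla\log u|^2-(1+\lambda)\partial_s\log u\leq C(1/s+K/\lambda)
\end{equation}
for positive solutions. If $K\ep\leq1$, the Gaussian bounds of \cite{LY} still give
$M_\ep\leq CH(y,y,\ep)$, and the corresponding Harnack inequality yields
\begin{equation}\label{eq:harnackK}
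\log\frac{M_\ep}{H(x,y,t)}\leq\frac{(1+\lambda)d^2}{4(t-\ep)}+C\log\frac t\ep
+\frac{CKt}\lambda+C.
\end{equation}
In the following variant of \eqref{eq:ham}, $K$ enters additively. Like Hamilton's
estimate for $\Delta u/u$ in \cite{Ham}, its proof combines $\sigma$,
$\partial_s\log u$ and $Z$.

\begin{lemma}\label{lm:K}
For $u(z,s)=H(z,y,s+\ep)$ and $M=M_\ep$,
\[
s\sigma\leq(1+5\lambda)Z+C(1+Ks/\lambda).
\]
\end{lemma}

\begin{proof}
Let $\mu=\lambda/K$ and $\theta(s)=\mu(1-e^{-s/\mu})$, so that
$0\leq\theta\leq\min\{s,\mu\}$ and $1-\theta'=\theta/\mu$. Define
\[
P=\theta\sigma+(s-\theta)\partial_s\log u-(1+2\lambda)Z-\frac{ns}{8\mu}.
\]
We have $\cL\partial_s\log u=0$ and $\partial_s\log u-\sigma=\Delta\log u$. Bochner's
formula gives $\cL\sigma\leq-\frac2n(\Delta\log u)^2+2K\sigma$. Since
$K\theta\leq\lambda$,
\[
\cL P\leq\frac\theta\mu\Delta\log u-\frac{2\theta}n(\Delta\log u)^2-\frac n{8\mu}
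\leq\frac{n\theta}{8\mu^2}-\frac n{8\mu}\leq0.
\]
So $uP$ is a subsolution of the heat equation, non-positive at $s=0$. By
\eqref{eq:ham}, $(uP)_+\leq(1+2Ks)M+s|\partial_su|$, and $\partial_su$ is bounded in
$L^2$. Hence $e^{-d(\cdot,y)^2}(uP)_+^2$ is integrable on $\M\times[0,T]$ for each
$T$. Under this condition the Karp--Li maximum principle \cite[Theorem 1.2]{NT}
gives $P\leq0$. It remains to bound $\partial_s\log u$ from below by \eqref{eq:lyK}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:K}]
The case $K=0$ follows from \eqref{eq:main1}. For $K>0$ take $\ep=t/(2+D^2+Kt)$,
where $D^2=d^2/t$. Lemma~\ref{lm:K} at $s=t-\ep$ and \eqref{eq:harnackK} give
\[
t|\nabla\log H|^2\leq\frac{D^2}4
+C\Big(\lambda D^2+\frac{Kt}\lambda+\log(2+D^2)\Big).
\]
With $\lambda=\min\{1,\sqrt{Kt}/D\}$, the right side is at most
$\big(D/2+C(1+\sqrt{Kt})\big)^2$.
\end{proof}

\section{Examples}\label{sec:ex}

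\begin{proof}[Proof of Theorem \ref{th:sharp}(a)]
Fix $0<\eta<1/4$ with $(1-3\eta)(1-\eta)(n-1)>4c$. In this proof, constants may
depend on $n$ and $\eta$, but not on the large parameter $\tau$.

\emph{The metric.} Let $f$ be smooth and concave, with $f(r)=r$ on $[0,\eta]$,
$f''<0$ on $(\eta,2)$, and $f$ constant on $[2,\infty)$. The capped cylinder
$g_0=dr^2+f^2g_{S^{n-1}}$ has non-negative sectional curvature, which is positive for
$2\eta\leq r\leq1$. Let $y$ be its pole. Choose $b\in C_c^\infty(2\eta,1)$ with
$0\leq b\leq1$ and $\int b=1-3\eta$, and put
\[
\delta=\frac{(n-1)(1-\eta)}2\,\frac{\log\tau}\tau.
\]
Let $\chi:S^{n-1}\to[0,1]$ equal $1$ at a point $\omega_0$, be supported within
distance $B\sqrt\delta$ of it, and satisfy $\delta\|\chi\|_{C^2}\leq C/B^2$. Define
\[
g=N^2dr^2+f^2g_{S^{n-1}},\qquad N=1-\delta\,b(r)\chi(\omega).
\]
For a large fixed $B$ and all large $\tau$, $g$ is so close to $g_0$ in $C^2$ that its
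sectional curvature is non-negative, and $\nu(1)$ is bounded below independently of
$\tau$. The support $U$ of $N-1$ has volume at most $C\delta^{(n-1)/2}$. On radial
functions,
\begin{equation}\label{eq:radial}
\Delta_g=N^{-2}\Delta_{g_0}-N^{-3}N_r\partial_r.
\end{equation}

\emph{Exponential moments of $H$.} For large $k$, let $\psi_k$ be the radial solution
of $\Delta_{g_0}\psi_k=k^2\psi_k$ with $\psi_k(y)=1$. On $[0,\eta]$ it is the
spherical mean of a Euclidean exponential. So at $r=\eta$,
\begin{equation}\label{eq:psi}
\psi_k\asymp k^{-(n-1)/2}e^{kr},\qquad k-C\leq\psi_k'/\psi_k\leq k.
\end{equation}
The function $q=\psi_k'/\psi_k$ solves $q'=k^2-q^2-(n-1)qf'/f$. This equation
preserves the interval $[k-C,k]$ if $C\geq(n-1)/\eta$, and it makes $k-q$ decay
exponentially for $r\geq2$. Hence \eqref{eq:psi} holds for all $r\geq\eta$.

Let $\tau-1\leq k\leq(1+\eta)\tau+1$ and $j=(1-\delta)k-1$. The function
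\[
\phi(r)=\psi_j(r)\int_r^\infty\frac{ds}{|S^{n-1}|f^{n-1}\psi_j^2}
\]
is a positive fundamental solution of $j^2-\Delta_{g_0}$ with pole $y$. For
$r\geq\eta$ it satisfies $\phi\asymp1/(k\psi_j)$ and $|\phi'|\leq Ck\phi$. By
\eqref{eq:radial}, away from $y$,
\[
\Delta_g\phi\leq\big((k-1)^2+C\delta k\big)\phi\leq k^2\phi.
\]
The minimality of the Green's function of $k^2-\Delta_g$ therefore gives
$\int_0^\infty e^{-k^2s}H(\cdot,y,s)\,ds\leq\phi$. Also
$|\Delta_g\psi_k-k^2\psi_k|\leq C\delta k^2\psi_k1_U$. Differentiating
$e^{-k^2s}\int\psi_kH(\cdot,y,s)$ in $s$, we conclude that
\[
\Big|e^{-k^2}\int\psi_kH(\cdot,y,1)-1\Big|\leq C\delta k^2\int_U\psi_k\phi
\leq Ck\,\delta^{(n+1)/2}e^{k\delta}.
\]
The right side tends to $0$ as $\tau\to\infty$, because
$e^{k\delta}\leq C\tau^{(n-1)(1-\eta^2)/2}$. Since $\psi_k\leq e^{2k}$ for $r\leq2$, it
follows that
\begin{equation}\label{eq:mom}
\mu(k):=\int_{\{r\geq2\}}e^{kr}H(\cdot,y,1)\asymp\tau^{(n-1)/2}e^{k^2}.
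\end{equation}

\emph{Conclusion.} By \eqref{eq:mom} and the mean value theorem, there is
$k\in[\tau,(1+\eta)\tau]$ with $|(\log\mu)'(k)-2k|\leq C/\tau$. Let $\mathbb E$
denote the mean with respect to $e^{kr}H(\cdot,y,1)/\mu(k)$ on $\{r\geq2\}$. Then
$|\mathbb Er-2k|\leq C/\tau$. By \eqref{eq:mom} at $k\pm1$ we have
$\mathbb Ee^{\pm(r-2k)}\leq C$, so $\mathbb E(r-2k)^2\leq C$.

On the cylinder $\{r\geq2\}$ we have $\int\partial_r(e^{kr}H)\leq0$, that is,
$\mathbb E(-\partial_r\log H)\geq k$. Hence $\mathbb E|\nabla\log H|^2\geq k^2$. On
the other hand, the ray in the direction $\omega_0$ reaches $\{r=2\}$ after length
$2-\delta'$, where $\delta'=(1-3\eta)\delta$. So on the cylinder
\[
d(\cdot,y)^2\leq\Big(2-\delta'+\sqrt{(r-2)^2+C}\Big)^2\leq(r-\delta')^2+C,
\]
and $\mathbb Ed^2\leq4k^2-4k\delta'+C$. Using the concavity of the logarithm,
\[
\mathbb E\Big(|\nabla\log H|^2-\frac{d^2}4-c\log(1+d^2)\Big)
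\geq\tau\delta'-2c\log\tau-C.
\]
By the choice of $\eta$, the right side tends to infinity with $\tau$.
\end{proof}

For part (b) we first find a convex domain in which the heat kernel is large along
one segment and small along another. A quotient then joins the two segments to the
same pair of points.

Let $m=n-3\geq1$. Below, $A$ denotes absolute constants and $C$ constants depending
only on $n$. The numbers $\kappa,\Lambda\geq1$ will depend only on $n$, and $t$ is
large. Choose smooth concave functions $a,b$ on $\R$ such that
\begin{gather*}
a(s)=s\ \text{ for }s\leq4\kappa\sqrt t,\qquad
a=5\kappa\sqrt t\ \text{ on }[6\kappa\sqrt t,(\Lambda+1)t],\qquad a(+\infty)=-\infty,\\
b(s)=s\ \text{ for }s\leq t/2,\qquad b(2t-s)=b(s).
\end{gather*}
Put $\ell(z)=1+a(z_1)+\kappa b(z_2)$ and
\[
\Omega=\{(z,\xi)\in\R^2\times\R^m:|\xi|^2<\ell(z)\}.
\]
This smooth bounded convex domain is invariant under the reflection
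$\iota:z_2\mapsto2t-z_2$. Let $y=0$ and $x_r=(r,0,0)$ for $t\leq r\leq\Lambda t$. The
points $y$, $\iota y$ and $x_r$ are at distance at least $1/C$ from $\partial\Omega$.

Let $H_\Omega$ be the Neumann heat kernel. By convexity it satisfies the Gaussian
upper bound and the Harnack inequality of \cite{LY}, as well as \eqref{eq:cy}. In the
next lemma the upper bounds use Davies' weighted $L^2$ method \cite{Dav}. The lower
bound uses the easy half of the Benamou--Brenier formula for the entropic cost
\cite{GLR}.

\begin{lemma}\label{lm:domain}
For a suitable $\kappa=\kappa(n)$, and with $A_0$ an absolute constant independent of
$\Lambda$,
\begin{gather}
H_\Omega(x_r,y,t)\leq Ce^{-r^2/4t},\qquad
H_\Omega(x_r,\iota y,t)\leq Ct^{-(m+1)/2}e^{-r^2/4t-t},\label{eq:up}\\
H_\Omega(x_t,y,t)\geq C^{-1}t^{-m/8-A_0}e^{-t/4}.\label{eq:low}
\end{gather}
\end{lemma}

\begin{proof}
Let $X,Y$ be one of the two pairs in \eqref{eq:up}, in either order, and let
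$k=(X-Y)/2t$, so that $|k|\leq C$. For $P\in\Omega$ put
\[
W=P-Y-2sk,\qquad\psi=k\cdot(P-Y)-|k|^2s+\frac{|W|^2}{8s},\qquad
w=e^\psi H_\Omega(P,Y,s).
\]
Then $\partial_s\psi+|\nabla\psi|^2=-|W|^2/16s^2$, so $E_Y=\int_\Omega w^2$ satisfies
\[
E_Y'=-2\int_\Omega\Big(|\nabla w|^2+\frac{|W|^2}{16s^2}w^2\Big)\leq0.
\]
The Gaussian bound gives $E_Y(1)\leq C$. At $s=t/2$ the weights $\psi$ for $X$ and
for $Y$ add up to at least $|k|^2t$. Hence the semigroup property and the
Cauchy--Schwarz inequality give
\begin{equation}\label{eq:cs}
H_\Omega(X,Y,t)\leq\big(E_X(t/2)E_Y(t/2)\big)^{1/2}e^{-|X-Y|^2/4t}.
\end{equation}
This proves the first bound in \eqref{eq:up}.

For the second pair and $4\kappa\leq s\leq t/2$, we have $a\geq0$ and $b\geq s$ on the
ball $\{|W|\leq\sqrt{\kappa s}\}$, so this ball lies in $\Omega$. Let $0\leq\chi\leq1$
be a cut-off function supported in the unit ball and equal to $1$ on the ball of
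radius $1/2$. Set
\[
F=\frac{m+1}{m+2}\,\chi\Big(\frac W{\sqrt{\kappa s}}\Big)\frac W{4s}.
\]
Then $\int|\nabla w|^2\geq\int(\dv F-|F|^2)w^2$. If $\kappa=\kappa(n)$ is large,
\[
\dv F-|F|^2+\frac{|W|^2}{16s^2}\geq\frac{m+1}{4s}
\]
everywhere. Indeed, $\dv F=(m+1)/4s$ for $|W|\leq\sqrt{\kappa s}/2$, and elsewhere
the quadratic terms dominate. So $E_Y'\leq-(m+1)E_Y/2s$, and \eqref{eq:cs} gives the
second bound.

To prove \eqref{eq:low}, let $\Theta$ have a fixed smooth radial density of finite
Fisher information, supported in the unit disc of $\R^2$. Let $\Xi$ be independent of
$\Theta$ and uniform in the unit ball of $\R^m$. For $s_0=16\kappa^2\leq s\leq t/2$,
let $\rho_s$ be the density of
\[
\big(z_s,\sqrt{\ell(z_s)}\,\Xi\big),\qquad z_s=(s,0)+\sqrt s\,\Theta,
\]
and let $v$ be the velocity field of this motion. With
$\lambda=\min\{s,\kappa\sqrt t\}$ we have $\lambda/2\leq\ell(z_s)\leq7\lambda$ and
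$|\nabla\ell(z_s)|\leq C$. Moreover $|\frac d{ds}\ell(z_s)|\leq2+\kappa/\sqrt s$, where
the term $2$ may be dropped for $s\geq8\kappa\sqrt t$. On $\Omega$, $\rho_s$ is a
constant times $\ell^{-m/2}$ times the density of $z_s$. Since $\Theta$ has mean
zero, it follows that
\[
\int_\Omega\rho\,\big(|v|^2+|\nabla\log\rho|^2\big)\leq1+\frac As+\frac C{\lambda^2},
\qquad\int_{s_0}^{t/2}\frac{ds}{\lambda^2}\leq C.
\]
For $u=H_\Omega(\cdot,y,s)$, the Neumann condition gives
\begin{align*}
\frac d{ds}\int_\Omega\rho\log\frac u{\sqrt\rho}
&=\int_\Omega\rho\Big(|\nabla\log u|^2+(v-\nabla\log\rho)\cdot\nabla\log u
-\tfrac12v\cdot\nabla\log\rho\Big)\\
&\geq-\frac14\int_\Omega\rho\,\big(|v|^2+|\nabla\log\rho|^2\big).
\end{align*}
At $s=s_0$ the integral on the left is at least $-C$. The support of $\rho_{t/2}$ has
volume at most $Ct^{1+m/4}$, so $\int\rho\log\rho\geq-(1+m/4)\log t-C$ at $s=t/2$.
Therefore
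\[
\int_\Omega\rho_{t/2}\log u(\cdot,t/2)\geq-\frac t8-\Big(\frac m8+A\Big)\log t-C.
\]
Finally, average the Harnack inequality
\[
\log u(x_t,t)\geq\log u(P,t/2)-|P-x_t|^2/2t-C
\]
against $\rho_{t/2}$. The mean of $|P-x_t|^2$ is at most $t^2/4+Ct$, and
\eqref{eq:low} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}(b)]
Take $\Lambda=m/8+A_0+3$. The hypersurface
\[
\Sigma_\ep=\{(z,\xi,h):|\xi|^2+h^2/\ep^2=\ell(z)\}\subset\R^{m+3}
\]
is smooth, closed, convex and invariant under $\iota$. Lift $y$, $\iota y$ and $x_r$
to the sheet $h>0$. There $r\mapsto x_r$ is a unit speed segment. As $\ep\to0$,
$\Sigma_\ep$ converges without collapse to the double of $\Omega$, so for fixed $t$ its
heat kernel converges uniformly to that of the double \cite{Ding}. For two points of
one sheet, the latter kernel is the mean of the Neumann and Dirichlet kernels, and so
lies between $H_\Omega/2$ and $H_\Omega$.

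Let $H$ be the heat kernel of $\Sigma_\ep$, and put
$\varphi(r)=\log H(x_r,y,t)+r^2/4t$. For $t$ large and then $\ep$ small,
Lemma~\ref{lm:domain} and \eqref{eq:cy} give
\begin{gather*}
\varphi(t)\geq-(\Lambda-2)\log t,\qquad-C\log t\leq\varphi(r)\leq C,\\
H(x_r,\iota y,t)\leq t^{-m/2}e^{-r^2/4t-t},\qquad d(x_r,\iota y)^2\leq r^2+4t^2+1.
\end{gather*}
The function $(\varphi(r)+(\Lambda-1)\log t)/r$ is smaller at $r=\Lambda t$ than at
$r=t$. So $r\varphi'\leq\varphi+(\Lambda-1)\log t$ at some $r$, which we now fix. For
$p=|\nabla\log H|(x_r,y,t)$ we obtain
\begin{equation}\label{eq:p}
tp^2\geq t\Big(\frac r{2t}-\varphi'\Big)^2\geq\frac{r^2}{4t}-r\varphi'
\geq\frac{r^2}{4t}-\varphi(r)-(\Lambda-1)\log t.
\end{equation}

Let $Q$ be the quotient of $\Sigma_\ep\times\R$ by the isometry
$(P,\theta)\mapsto(\iota P,\theta+4t)$. It is a closed $n$-manifold of non-negative
sectional curvature. Its heat kernel at the images of $(x_r,\theta)$ and $(y,0)$ is
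\[
H_Q=(4\pi t)^{-1/2}\sum_{j\in\mathbb Z}H(x_r,\iota^jy,t)\,e^{-(\theta-4jt)^2/4t}.
\]
Choose $\theta$ so that
\[
2\theta-5t=\varphi(r)+(m/2-1)\log t.
\]
Then $\theta=5t/2+O(\log t)$. The term $j=1$ is at most $t^{-1}$ times the term $j=0$,
and each term with $j\neq0,1$ is at most $e^{-|j|t}$ times it. By \eqref{eq:main1}, the
logarithmic gradient of the $j$th term is at most $C(1+|j|)$. Hence
\[
t|\nabla\log H_Q|^2\geq tp^2+\frac{\theta^2}{4t}-C.
\]
The lift with $j=1$ shows that the distance between the two points satisfies
$d_Q^2\leq r^2+4t^2+1+(\theta-4t)^2$. With \eqref{eq:p}, we find
\[
t|\nabla\log H_Q|^2-\frac{d_Q^2}{4t}\geq tp^2-\frac{r^2}{4t}+2\theta-5t-C
\geq\Big(\frac{3m}8-A_0-3\Big)\log t-C.
\]
Since $\log(1+d_Q^2/t)\leq\log t+C$ and $t$ is arbitrarily large, \eqref{eq:c} fails
whenever $0\leq c<3m/8-A_0-3$. The theorem follows with $A=A_0+5$.
\end{proof}

\begin{thebibliography}{99}
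\bibitem{BGL1} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and Geometry of
Markov Diffusion Operators}, Springer, 2014.
\bibitem{BGL2} D. Bakry, I. Gentil and M. Ledoux, \emph{On Harnack inequalities and
optimal transportation}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{14} (2015),
705--727.
\bibitem{BL} D. Bakry and M. Ledoux, \emph{L\'evy--Gromov's isoperimetric inequality
for an infinite dimensional diffusion generator}, Invent. Math. \textbf{123} (1996),
259--281.
\bibitem{CS} L. D. Chabi and P. Souplet, \emph{Optimal Hamilton-type gradient
estimates and large time heat kernel bounds for noncompact manifolds},
arXiv:2507.12190.
\bibitem{CY} J. Cheeger and S.-T. Yau, \emph{A lower bound for the heat kernel},
Comm. Pure Appl. Math. \textbf{34} (1981), 465--480.
\bibitem{CCG} G. Clerc, G. Conforti and I. Gentil, \emph{Long-time behaviour of
entropic interpolations}, arXiv:2007.07594.
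\bibitem{Con} G. Conforti, \emph{A second order equation for Schr\"odinger bridges
with applications to the hot gas experiment and entropic transportation cost},
arXiv:1704.04821.
\bibitem{Dav} E. B. Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge
University Press, 1989.
\bibitem{Ding} Y. Ding, \emph{Heat kernels and Green's functions on limit spaces},
Comm. Anal. Geom. \textbf{10} (2002), 475--514.
\bibitem{GLR} I. Gentil, C. L\'eonard and L. Ripani, \emph{About the analogy between
optimal transport and minimal entropy}, Ann. Fac. Sci. Toulouse Math. (6)
\textbf{26} (2017), 569--600.
\bibitem{Ham} R. S. Hamilton, \emph{A matrix Harnack estimate for the heat equation},
Comm. Anal. Geom. \textbf{1} (1993), 113--126.
\bibitem{HZ} J.-C. Huang and H.-C. Zhang, \emph{Sharp gradient estimate for heat
kernels on $RCD^*(K,N)$ metric measure spaces}, arXiv:1701.01803.
\bibitem{Kot} B. L. Kotschwar, \emph{Hamilton's gradient estimate for the heat kernel
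on complete manifolds}, Proc. Amer. Math. Soc. \textbf{135} (2007), 3013--3019.
\bibitem{LY} P. Li and S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger
operator}, Acta Math. \textbf{156} (1986), 153--201.
\bibitem{NT} L. Ni and L.-F. Tam, \emph{K\"ahler--Ricci flow and the
Poincar\'e--Lelong equation}, Comm. Anal. Geom. \textbf{12} (2004), 111--141.
\bibitem{SZ} P. Souplet and Q. S. Zhang, \emph{Sharp gradient estimate and Yau's
Liouville theorem for the heat equation on noncompact manifolds}, Bull. London Math.
Soc. \textbf{38} (2006), 1045--1053.
\bibitem{Xu} X. Xu, \emph{Heat kernel Gaussian bounds on manifolds I: manifolds with
non-negative Ricci curvature}, arXiv:1912.12758.
\end{thebibliography}

\end{document}
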